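\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\vs}{\varsigma}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\geom}{\mathsf{G}}
\newcommand{\diff}{\mathsf{D}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\sgn}{sgn}
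\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Dirac--Coulomb diffracted wave]{The diffracted wave of the Dirac--Coulomb propagator at arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the wavefront set of the fundamental solution of the Dirac equation with potential $Z/r$ plus a smooth, possibly time-dependent, perturbation. For every real $Z\neq0$ and every self-adjoint boundary condition at the origin, it consists of exactly the light cone of the pole and a diffracted spherical wave. Away from the forward ray the diffracted wave has a complete asymptotic expansion, whose leading coefficient is the massless Coulomb scattering matrix. The wave is exactly one derivative smoother than the main front, or exactly two for an exceptional polarization. It is polyhomogeneous whenever $|Z|<1$.
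\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fundamental solution of the Dirac equation in the field of a point nucleus of charge $Z$. When the light cone of the initial pole reaches the nucleus, a second spherical wave may be emitted. For $|Z|<1/2$, Baskin and Wunsch \cite{BW} proved that there are no other singularities, and that the second wave is conormal and at least $1-\epsilon$ derivatives smoother than the first. We remove the restriction on $Z$, expand the diffracted wave to all orders, and show that it is present whenever $Z\ne0$.

Write $x=r\theta\in\RR^3$ and $D=-i\pa$, and let
\[
H_0=\alpha\cdot D_x+\frac Zr,\qquad P=D_t+H_0+W .
\]
Here $W$ is any Hermitian $4\times4$ matrix depending smoothly on $(t,r,\theta)\in\RR\times[0,\infty)\times S^2$. The equation of \cite{BW} is $P\psi=0$ with
\begin{equation}\label{em}
W=m\beta+V+\alpha\cdot\mathbf A,\qquad V,\mathbf A\in C^\infty(\RR^3).
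\end{equation}
The self-adjoint extensions $H_L$ of $H_0$, spherically symmetric or not, are labeled by the points $L$ of a compact manifold $\cL$, which is a single point when $|Z|\le\sqrt3/2$. Dilations act on $\cL$ by a smooth flow, and $L_\lambda$ denotes the boundary condition $L$ viewed at length scale $1/|\lambda|$ (see \S\ref{sec:sa}).

Let $\Pi_\pm=(1\pm\alpha\cdot\theta)/2$ and $K=1+\Sigma\cdot(x\times D_x)$. The scattering matrix of $H_L$ at energy $\pm1$ is a unitary map $S^\pm_L$ from $\Pi_-L^2(S^2;\CC^4)$ to $\Pi_+L^2(S^2;\CC^4)$. On the modes with $K^2-Z^2\geq1/4$, which are all but finitely many, it is
\begin{equation}\label{S}
S_L^\pm=e^{\mp i\pi\gamma}\,\frac{\Gamma(\gamma+iZ)}{\Gamma(\gamma+1-iZ)}\,K,\qquad \gamma=\sqrt{K^2-Z^2}.
\end{equation}

Fix a pole $y=r_0\theta_0\ne0$. Over $\{t>0,\ x\ne0\}$, the geometric and diffracted fronts are
\[
\geom=N^*\{t=|x-y|\}\setminus0,\qquad \diff=N^*\{t=r+r_0\}\setminus0 .
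\]
They meet over the forward ray $\theta=-\theta_0$. Let $\cT_{\rm in}$ be the unitary matrix obtained by solving $i\dot b=\Pi_-W\Pi_-b$ along the light ray from $(0,y)$ to $(r_0,0)$. Let $\cT_{\rm out}(x)$ be obtained in the same way from $i\dot b=\Pi_+W\Pi_+b$ along the ray from $(r_0,0)$ to $(r_0+r,x)$.

\begin{theorem}\label{thm:main}
Let $Z\in\RR$, $L\in\cL$ and $\psi_0\in\CC^4\setminus\{0\}$. Let $\psi$ solve $P\psi=0$ with boundary condition $L$ and $\psi|_{t=0}=\psi_0\delta_y$. The following hold over $\{t>0,\ x\neq0\}$.
\begin{enumerate}
\item $\WF\psi\subset\geom\cup\diff$, with equality if $Z\ne0$.
\item Near each point of the cone $t=r+r_0$ with $\theta\ne-\theta_0$, modulo a smooth function,
\[
\psi=\frac1{2\pi rr_0}\int e^{i\lambda(r+r_0-t)}(4\lambda^2rr_0)^{-iZ}a(x,\lambda)\,d\lambda .
\]
The amplitude is a symbol of order $0$, and as $\lambda\to\pm\infty$,
\begin{equation}\label{expansion}
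a(x,\lambda)\sim\sum_{j=0}^\infty\sum_{p=0}^j\lambda^{-j}(\log|\lambda|)^p\,a^\pm_{jp}(x,L_\lambda).
\end{equation}
The $a_{jp}^\pm$ are smooth on $\{x\ne0,\ \theta\ne-\theta_0\}\times\cL$, and
\begin{equation}\label{leading}
a^\pm_{00}(x,L')=\cT_{\rm out}(x)\,S^\pm_{L'}(\theta,\theta_0)\,\cT_{\rm in}\,\Pi_-(\theta_0)\psi_0 .
\end{equation}
\item Let $Z\ne0$. Put $d=0$ if $\Pi_-(\theta_0)\psi_0\ne0$, and $d=1$ otherwise. Then $a$ is a symbol of order $-d$. At every point of $\diff\setminus\geom$, $\psi$ is microlocally in $H^s$ if and only if $s<d-1/2$. At every point of $\geom\setminus\diff$, it is so if and only if $s<-3/2$.
\end{enumerate}
\end{theorem}

The case $d=1$ occurs when the principal symbol of the incident wave vanishes on the ray that hits the nucleus. For the potentials \eqref{em}, the matrices $\cT_{\rm in}$ and $\cT_{\rm out}$ contribute only the phase $\exp(-i\int V\,dt+\mathbf A\cdot dx)$ along the broken ray. On the forward ray itself we determine the wavefront set but give no expansion.

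\begin{corollary}\label{cor:phg}
If $|Z|\le\sqrt3/2$, or if $|Z|\le1$ and $H_L$ is the distinguished extension, then $L_\lambda=L$ and \eqref{expansion} is polyhomogeneous with integer powers of $\lambda$. If $\sqrt3/2<|Z|<1$ and $L$ is arbitrary, $a$ is polyhomogeneous with powers $|\lambda|^{-j-2n\sqrt{1-Z^2}}$, $j,n\ge0$. The logarithms cannot be omitted: for $W=m\beta$ we have $a^\pm_{21}=-iZm^2a^\pm_{00}$.
\end{corollary}

The proof has two steps.
\begin{enumerate}
\item We expand $\psi$ to all orders as a function of $(t,r)$ with values in distributions on $S^2$. Geometric optics along radial rays is matched to solutions of the massless Coulomb problem at distance $1/|\lambda|$ from the nucleus.
\item We show that, inside the light cone of $y$, all angular derivatives of $\psi$ lie in one fixed Sobolev space. Waves of large angular momentum do not reach the nucleus, and we control them with a Morawetz estimate and the dilation field centered at the pole.
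\end{enumerate}
Interpolation then makes the expansion of the first step valid in $C^\infty$. Combining two such statements by interpolation is an idea of Melrose and Wunsch \cite{MW}, also used in \cite{BW}.

Separation of variables for this equation goes back to Darwin \cite{Da}, and \eqref{S} is the massless case of the phase shifts of Mott \cite{Mo}. The self-adjoint extensions of the radial operators are well understood; see Cassano--Pizzichillo \cite{CP}, and Derezi\'nski--Ruba \cite{DR} for the massless operators and their behavior under scaling.

The closest work after \cite{BW} is the following. Baskin, Wrochna and Wunsch \cite{BWW} extend the propagation theorem to time-dependent potentials, still with $|Z|<1/2$. Baskin, Booth and Gell-Redman \cite{BBG} find the asymptotics of the radiation field in the massless case. Hintz \cite{Hi1,Hi2} proves propagation estimates, a semiclassical diffractive improvement, and solvability theorems for general operators with conic singularities. His framework covers the Dirac--Coulomb equation for a larger set of charges, including some with $|Z|>\sqrt3/2$. His estimates are upper bounds, and the behavior at the origin is fixed by a weight rather than by an arbitrary self-adjoint boundary condition. To our knowledge, the equality in (1), the expansion in (2) and the sharpness in (3) are new even for $|Z|<1/2$. The introduction of \cite{BW} points to the existence of even a leading polyhomogeneous term as a difficulty when $m\neq0$.

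For the scalar wave equation, the diffraction coefficient was computed by Cheeger and Taylor \cite{CT} on product cones and by Ford and Wunsch \cite{FW} on general cones. On product cones, Yang \cite{Ya} proved polyhomogeneity and identified the coefficient with the scattering matrix; \eqref{leading} is an analogue of that identity. Our matching construction follows the pattern of the geometrical theory of diffraction \cite{Ke}, and a rescaled model problem of the same kind is central in \cite{Hi1}. The weighted estimate in the second step is of the type introduced by Morawetz \cite{Mor}; compare the local smoothing estimates of Cacciafesta and S\'er\'e \cite{CS}.

In \cite{BW} the bound $|Z|<1/2$ comes from absorbing the potential by Hardy's inequality. We absorb it only at large angular momentum, where this is possible for every $Z$. The finitely many remaining modes form a system of ordinary differential equations, and compactness of $\cL$ makes all bounds for that system uniform in the frequency.

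Sections~\ref{sec:eq} and~\ref{sec:prelim} set up the equation and its propagator. Section~\ref{sec:model} treats the model problem. Sections~\ref{sec:diff} and~\ref{sec:geom} carry out the two steps, and the latter ends with the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:phg}.

\section{The Dirac--Coulomb equation}\label{sec:eq}

\subsection{Notation}
With $\sigma_j$ the Pauli matrices,
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\Sigma_j=\begin{pmatrix}\sigma_j&0\\0&\sigma_j\end{pmatrix},\quad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad \alpha_r=\alpha\cdot\theta .
\]
We write $\hh=L^2(S^2;\CC^4)$, with norm $|\cdot|$, and $H^k=H^k(S^2;\CC^4)$. Throughout, $\chi\colon\RR\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Separation of variables}
We identify $L^2(\RR^3;\CC^4)$ with $L^2(dr;\hh)$ through multiplication by $r$. The following facts are standard \cite[\S4.6]{Th}; our $K$ is Dirac's operator without its factor $\beta$. The operator $K$ anticommutes with $\alpha_r$. On spherical harmonics of degree $\ell$ its eigenvalues are $\ell+1$ and, if $\ell\geq1$, $-\ell$. With $B=i\alpha_rK$,
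\[
H_0=\alpha_rD_r+\frac{B+Z}r,\qquad B^*=B,\quad B\alpha_r=-\alpha_rB,\quad B^2=K^2 .
\]
For $\kappa=1,2,\dots$ let $E_\kappa$ be the projection onto $\hh_\kappa=\ker(|K|-\kappa)$. On $\hh_\kappa$, $H_0$ is a finite direct sum of $2\times2$ systems.

For real $\tau$, the equation $(H_0-\tau)v=F$ reads
\[
v'=i\alpha_r(Av+F),\qquad A=\tau-(B+Z)/r .
\]
Differentiation gives three identities for the inner product of $\hh$:
\begin{align}
\ang{\alpha_rv,v}'&=2\Re\ang{iF,v},\label{id1}\\
\ang{Av,v}'&=r^{-2}\ang{(B+Z)v,v}+2\Re\ang{i\alpha_rF,Av},\label{id2}\\
\tfrac12\ang{Kv,v}'&=r^{-1}|Bv|^2-(\tau-Z/r)\ang{Bv,v}-\Re\ang{F,Bv}.\label{id3}
\end{align}
We also have, for test functions $w$ supported in $r>0$,
\begin{equation}\label{hardy}
\norm{(|K|-\tfrac12)w/r}\le\norm{(H_0-Z/r)w}.
\end{equation}
Indeed, the right side equals $\norm{(\pa_r-K/r)w}$. On each eigenspace of $K$, the real part of the pairing of $(\pa_r-K/r)w$ with $w/r$ is $(\frac12-K)\norm{w/r}^2$.

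\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Self-adjoint extensions}\label{sec:sa}
The solutions of $H_0v=0$ are $r^Mc$, where
\[
M=-i\alpha_r(B+Z),\qquad M^2=K^2-Z^2 .
\]
By \eqref{id1}, $r^M$ preserves the form $\ang{\alpha_r\cdot,\cdot}$. If $\kappa^2-Z^2\ge1/4$, the systems on $\hh_\kappa$ are in the limit point case at both ends, and so are essentially self-adjoint on test functions \cite{We}. Let $\hh_0$ be the sum of the remaining $\hh_\kappa$. It is finite dimensional, and zero when $|Z|\le\sqrt3/2$. We call $\hh_0$ and the limit point spaces $\hh_\kappa$ the \emph{blocks}.

On $\hh_0$ the matrices $r^{\pm M}$ are square integrable near $0$, and $(r^{-M}v)'=ir^{-M}\alpha_rH_0v$. Thus the $\hh_0$-component of any $v$ in the maximal domain has a boundary value $\bv v=\lim_{r\to0}r^{-M}v(r)$. The map $\bv$ is onto $\hh_0$, and the boundary form is $i\ang{\alpha_r\bv v,\bv w}$. The self-adjoint extensions of $H_0|_{C_c^\infty(\RR^3\setminus0)}$ are therefore the operators $H_L$ defined by $\bv v\in L$, where $L\subset\hh_0$ is isotropic for $\ang{\alpha_r\cdot,\cdot}$ and has half the dimension of $\hh_0$. These subspaces are the graphs of the unitary maps $\Pi_-\hh_0\to\Pi_+\hh_0$, and they form the compact manifold $\cL$. We set
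\[
L_\lambda=|\lambda|^{-M}L .
\]
The operator $\lambda\pa_\lambda$ acts on functions of $L_\lambda$ as a smooth vector field on $\cL$. Hence every smooth function of $L_\lambda$ is a symbol of order $0$. For $\sqrt3/2<|Z|\le1$ the distinguished extension is $L=\ker(M-\sqrt{1-Z^2})$.

Let $\Lambda=\max(|K|,1+|Z|)$. It is scalar on each block, so it commutes with $H_L$. For $n,k\in\ZZ$ we give $H^k$ the norm $|\Lambda^k\cdot|$ and put
\[
\cX^k=L^2(dr;H^k),\qquad \cH^{n,k}=H^n(\RR_t;\cX^k).
\]
The norm of $\cH^{n,k}$ is written $\norm{\cdot}_{n,k}$. If $w\in\Dom H_L$ is supported in $r\le\rho$, then
\begin{equation}\label{elliptic}
\norm{\Lambda w}\le C\big(\rho\norm{H_Lw}+\norm w\big).
\end{equation}
For $\kappa\ge2|Z|+2$ this follows from \eqref{hardy}, because test functions are a core. For smaller $\kappa$ it is trivial.

\subsection{The propagator and energy estimates}
Let $\phi$ be bounded and Lipschitz on $\RR^3$, and let $w\in\Dom H_L$. Then $(\phi-\phi(0))w$ is the limit in graph norm of its products with $1-\chi(r/\epsilon)$, so it lies in the minimal domain. Thus $\phi$ preserves $\Dom H_L$, and $[H_L,\phi]=\alpha\cdot D\phi$. The usual weighted energy argument shows that $e^{-itH_L}$ propagates with speed at most $1$.

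For compactly supported $W$, the Dyson series defines the propagator $U(t,t')$ of $H_L+W$. It is unitary on $L^2$, is uniformly bounded on each $\cX^k$, and has the same speed of propagation. Cutting off $W$ then defines $U$ in general, and \emph{we assume from now on that $W$ has compact support}. (If the original $W$ is independent of $t$, the self-adjoint extensions of $H_0+W$ are given by the same conditions $L$, and $U$ is the corresponding unitary group. No condition arises at infinity, since $[H_0+W,\chi(r/R)]=O(1/R)$.)

\begin{lemma}\label{lem:R}
The operator
\[
\cR f(t)=i\int_{-\infty}^te^{t'-t}U(t,t')f(t')\,dt',
\]
which inverts $P-i$ with boundary condition $L$, is bounded on $\cH^{n,k}$ and on $\ang{(t,x)}^{-n}L^2(\RR^4)$ for all $n,k\in\ZZ$.
\end{lemma}

\begin{proof}
Boundedness on $\cH^{0,k}$ follows from that of $U$. Conjugating $P$ by a time translation through $b$ translates $W$. Conjugating it by $e^{ibt}$ or $e^{ibx_j}$ adds $b$ or $b\alpha_j$. These are bounded perturbations depending smoothly on $b$, the first on $\cH^{0,k}$ and the others on $L^2$. By the resolvent identity, the conjugates of $\cR$ are smooth in norm near $b=0$. So the iterated commutators of $\cR$ with each of $D_t$, $t$, $x_j$ are bounded, which proves the lemma.
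\end{proof}

Suppose $\psi(0)\in H^{-n}(\RR^3)$ has compact support in $x\ne0$. For small $t$ the solution stays away from the origin and is defined by the usual theory. Take $t_1>0$ small and $\eta\in C^\infty(\RR)$ with $\eta=0$ for $t\le t_1$ and $\eta=1$ for $t\ge2t_1$. For $L^2$ data,
\begin{equation}\label{source}
e^{-t}\eta\psi=\cR f,\qquad f=e^{-t}(D_t\eta)\psi .
\end{equation}
For $H^{-n}$ data, the equation and the ellipticity of $\alpha\cdot D_x$ give $f\in\cH^{-n,0}$. Hence \eqref{source} extends the solution operator continuously to such data. This defines the fundamental solution. In the setting of \cite{BW} it is the admissible one.

\subsection{Interior propagation}\label{sec:interior}
We use two classical results in $x\ne0$. First, $(D_t-\alpha\cdot D_x)P$ has scalar principal symbol $\tau^2-|\xi|^2$, so $\WF\psi$ is a union of null bicharacteristics, maximally extended in $x\neq0$ \cite{DH}. Second, Lax's parametrix \cite{La} describes $\psi$ for small $t>0$, and microlocally along each ray from $y$ as long as the ray has not met the origin. There $\psi$ is conormal to $t=|x-y|$, with a classical amplitude of order $1$ and leading term
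\begin{equation}\label{lax}
\frac{\delta'(t-|x-y|)}{4\pi|x-y|}\,\cT(x)\Big(1+\alpha\cdot\frac{x-y}{|x-y|}\Big)\psi_0,\qquad \cT(x)\text{ unitary}.
\end{equation}
The coefficient vanishes on at most one ray, because $\alpha\cdot\xi$ is invertible for $\xi\neq0$. Since wavefront sets are closed, $\geom\subset\WF\psi$, and the last assertion of Theorem~\ref{thm:main} holds.

\section{The model problem}\label{sec:model}

In this section the radial variable is called $s$. We fix a sign $\vs=\pm1$ and solve $(H_0-\vs)v=F$ with boundary condition $L'\in\cL$.

\subsection{Formal solutions}
Let $e_\pm(s)=e^{\pm i\vs s}(2s)^{\mp iZ}$. Then $(H_0-\vs)e_\pm=e_\pm Q_\pm$, where
\[
Q_\pm=-2\vs\Pi_\mp+\alpha_rD_s+(B+2Z\Pi_\mp)/s .
\]
A \emph{formal series of order $l$} is a sum $\hat v=\sum_{n\le l}s^n\mathsf p_n(\log s)$, where the $\mathsf p_n$ are polynomials with coefficients in $\mathcal D'(S^2;\CC^4)$. For a series attached to the sign $\pm$, the \emph{constant term} is $\Pi_\pm\mathsf p_0(0)$. We write $[\hat v]_N$ for the sum of the terms with $n\ge-N$.

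\begin{lemma}\label{lem:formal}
Let $l\ge0$ and let $\hat F$ have order $l-1$. Then $Q_\pm\hat v=\hat F$ has exactly one formal solution with a given constant term $c$, and this solution has order $l$. Each of its coefficients is obtained by applying polynomials in $B,\alpha_r$ to $c$ and to finitely many coefficients of $\hat F$. Its degree in $\log s$ exceeds that of $\hat F$ by at most one, and is zero if $\hat F=0$.
\end{lemma}

\begin{proof}
The operator $J=-2\vs\mp D_s+2Z/s$ is inverted by a Neumann series, which raises neither the order nor the degree in $\log s$. The equation is equivalent to
\begin{gather*}
\Pi_\mp\hat v=J^{-1}\big(\Pi_\mp\hat F-s^{-1}B\Pi_\pm\hat v\big),\\
\big(\pm D_s-K^2s^{-1}J^{-1}s^{-1}\big)\Pi_\pm\hat v=\Pi_\pm\hat F-s^{-1}BJ^{-1}\Pi_\mp\hat F .
\end{gather*}
The term containing $K^2$ lowers the order by two. So the second equation determines $\pa_s(s^n\Pi_\pm\mathsf p_n)$ successively for $n=l,l-1,\dots$. Only at $n=0$ is there a constant of integration or a new power of the logarithm.
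\end{proof}

\subsection{Solvability}
Let $F$ take values in one block, with $\ang sF\in L^2$. The functions $e_\pm[\hat v]_1$ with $Q_\pm\hat v=0$ form a matrix $\Psi(s)$ such that, for large $s$, $\Psi^{\pm1}$ are bounded and $(H_0-\vs)\Psi=O(s^{-2})$. If $(H_0-\vs)v=F$, then $\Psi^{-1}v$ solves a system with integrable coefficients and source, and has a limit at infinity. Hence
\[
v=e_+c_++e_-c_-+o(1)\quad(s\to\infty),\qquad c_\pm=\Pi_\pm c_\pm ,
\]
and $v$ is determined by $F$, $c_+$ and $c_-$.

Call $v$ \emph{admissible} if it is square integrable near $0$ and, on the block $\hh_0$, satisfies $\bv v\in L'$.

\begin{lemma}\label{lem:ode}
There is exactly one admissible solution with prescribed $c_-$. If $F=0$, it satisfies $|c_+|=|c_-|$. On the block $\hh_\kappa$, the admissible solution with $c_-=0$ satisfies
\begin{equation}\label{ode1}
|c_+|+\norm{\ang s^{-1}v}\le C\kappa^2\norm{\ang sF},
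\end{equation}
and any solution with $c_+=c_-=0$ satisfies, for $N\ge2$,
\begin{equation}\label{ode2}
\norm{\ang s^{N-2}v}\le C_N\big(\kappa^{N-1}\norm{\ang s^{-1}v}+\norm{\ang s^NF}\big).
\end{equation}
On $\hh_0$ these estimates hold with $\kappa$ replaced by $1$, and the solution operator in \eqref{ode1} depends smoothly on $L'$.
\end{lemma}

\begin{proof}
On $\hh_0$, the function $s^{-M}v$ solves a system with coefficients integrable at $0$. So there is exactly one solution with each boundary value.

On a limit point block put $\gamma=\sqrt{\kappa^2-Z^2}\ge1/2$. By the method of Frobenius, each $2\times2$ system has solutions of size $s^{\gamma}$ and $s^{-\gamma}$, with constant Wronskian. Variation of constants gives a solution bounded near $0$ by
\[
Cs^\gamma\int_s^1\xi^{-\gamma}|F(\xi)|\,d\xi+Cs^{-\gamma}\int_0^s\xi^\gamma|F(\xi)|\,d\xi=O(|s\log s|^{1/2}).
\]
Thus admissible solutions exist, and they all tend to zero at $0$.

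In both cases $\ang{\alpha_rv,v}\to0$ as $s\to0$ for admissible $v$, and \eqref{id1} gives
\begin{equation}\label{flux}
|c_+|^2-|c_-|^2=2\Re\int_0^\infty\ang{iF,v}\,ds .
\end{equation}
So $c_-$ is injective on the admissible homogeneous solutions. These form a space of half the dimension of the block, so $c_-$ is bijective. This proves existence and uniqueness. On $\hh_0$, the solution is the one with zero boundary value plus a homogeneous solution found by inverting $c_-$ on $L'$. It is therefore bounded in terms of $\norm{\ang sF}$ and smooth in $L'$.

It remains to track the dependence on $\kappa$. Let $c_-=0$ and $R=2(\kappa+|Z|)$. For $s\ge R$ we have $\frac12\le\vs A\le\frac32$. By \eqref{id2}, $\mathsf e=\vs\ang{Av,v}$ satisfies $|\mathsf e'|\le Rs^{-2}\mathsf e+C\mathsf e^{1/2}|F|$. Integrating from infinity, we get
\begin{equation}\label{far}
|v(s)|\le C\Big(|c_+|+\int_s^\infty|F|\Big),\qquad s\ge R .
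\end{equation}
This proves \eqref{ode2}, on $\hh_0$ as well. Next, \eqref{id2} gives
\[
\ang{sAv,v}'=\vs|v|^2+2\Re\ang{i\alpha_rF,sAv},
\]
and $|sA|\le3R/2$ on $(0,R)$. Integration over $(0,R)$ yields
\[
\norm v_{L^2(0,R)}\le CR^{1/2}|v(R)|+CR\norm F .
\]
With \eqref{far}, this gives $\norm{\ang s^{-1}v}\le CR(|c_+|+\norm{\ang sF})$. Inserting this bound in \eqref{flux} gives $|c_+|\le CR\norm{\ang sF}$, and \eqref{ode1} follows.
\end{proof}

We now allow growing right sides, all blocks at once, and parameters $(t,L')\in\RR\times\cL$. Let $\cE^l$ be the class of functions $v$ for which there are formal series $\hat v^\pm$ of order $l$ with the following property. For every $N\ge0$ there is $k\in\ZZ$ such that the coefficients of $[\hat v^\pm]_N$ are smooth in the parameters with values in $H^k$, and
\[
\ang s^N\Big(v-(1-\chi(s))\sum_\pm e_\pm[\hat v^\pm]_N\Big)
\]
is smooth in the parameters with values in $\cX^k$. If every $k$ will do, we call $v$ \emph{angularly smooth}. The class $\cE^l$ is preserved by $D_t$ and by smooth functions of $(t,\theta)$, and $s\cE^l\subset\cE^{l+1}$.

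\begin{proposition}\label{prop:model}
Let $l\ge0$ and $F\in\cE^{l-1}$, and let $c(t)$ be smooth with values in some $\Pi_-H^k$. There is $v\in\cE^l$, admissible in each block, such that
\[
(H_0-\vs)v=F,\qquad Q_\pm\hat v^\pm=\hat F^\pm,
\]
and $\hat v^-$ has constant term $c$. For each $(t,L')$ it depends linearly on the values of $(F,c)$ there. If $F(L')-F(L)$ is angularly smooth, so is $v(L')-v(L)$.
\end{proposition}

\begin{proof}
Let $\hat v^-$ and $\hat v_*^+$ be the formal solutions with constant terms $c$ and $0$. For $N\ge2$ put $v^N=(1-\chi)(e_-[\hat v^-]_N+e_+[\hat v_*^+]_N)$. Then $F-(H_0-\vs)v^N$ lies in $\ang s^{-N}\cX^k$ for some $k$. Block by block, let $z$ be the admissible solution with this right side and $c_-=0$. By \eqref{ode1}, $\ang s^{-1}z\in\cX^{k-2}$, and its coefficient $c_+$ lies in $H^{k-2}$. Set $v=v^N+z$. By the uniqueness in Lemma~\ref{lem:ode}, neither $v$ nor $c_+$ depends on $N$.

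Let $\hat z$ solve $Q_+\hat z=0$ with constant term $c_+$, and put $\hat v^+=\hat v^+_*+\hat z$. The function $z-(1-\chi)e_+[\hat z]_N$ tends to zero at infinity in each block. Its image under $H_0-\vs$ lies in $\ang s^{-N}\cX^{k'}$ for some $k'$. By \eqref{ode2}, the function lies in $\ang s^{2-N}\cX^{k''}$ for some $k''$. Each step is a bounded linear operation depending smoothly on $L'$. As $N$ is arbitrary, $v\in\cE^l$.

The number of angular derivatives lost does not depend on $k$. Outside $\hh_0$ the construction does not involve $L'$, and $\hh_0$ is a finite dimensional space of smooth functions. This gives the last assertion.
\end{proof}

\subsection{The scattering matrix}
We define $S_{L'}^\vs c_-=c_+$ for the admissible solutions with $F=0$. By Lemma~\ref{lem:ode} this operator is unitary and commutes with $\Lambda$.

To prove \eqref{S}, let $c\in\Pi_-\hh_\kappa$ and $\gamma=\sqrt{\kappa^2-Z^2}>0$. Then $Kc\in\Pi_+\hh_\kappa$. For $v=v_-c+v_+Kc$, the equation $(H_0-\vs)v=0$ becomes
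\[
(s\pa_s-i\vs s+iZ)v_+=v_-,\qquad (s\pa_s+i\vs s-iZ)v_-=\kappa^2v_+ .
\]
Integration by parts shows that the solution of size $s^\gamma$ is
\[
v=s^\gamma\int_{-1}^1e^{i\vs s\xi}(1-\xi)^{\gamma+iZ}(1+\xi)^{\gamma-iZ}\Big(\frac{\gamma-iZ}{1+\xi}\,c+\frac{Kc}{1-\xi}\Big)d\xi .
\]
As $s\to\infty$, the endpoints $\xi=\pm1$ contribute
\begin{align*}
c_+&=2^\gamma e^{-i\pi\vs(\gamma+iZ)/2}\,\Gamma(\gamma+iZ)\,Kc,\\
c_-&=2^\gamma e^{i\pi\vs(\gamma-iZ)/2}\,\Gamma(\gamma+1-iZ)\,c .
\end{align*}
This proves \eqref{S}. For the distinguished extension with $|Z|<1$, it proves \eqref{S} on all modes.

\begin{proposition}\label{prop:nonzero}
Let $g=\Pi_-g$ be a nonzero distribution supported at $\theta_0$. Then $S^\vs_{L'}g$ is real analytic on $S^2\setminus\{-\theta_0\}$. If $Z\ne0$, it does not vanish on any nonempty open set.
\end{proposition}

\begin{proof}
Let $\mathsf A$ be pullback by the antipodal map. It equals $(-1)^\ell$ on harmonics of degree $\ell$, so $K=-(-1)^\kappa\kappa\mathsf A$ on $\hh_\kappa$. Up to an operator of finite rank with polynomial kernel, $S^\vs_{L'}$ is therefore $-\mathsf A\sum_{\kappa\geq\kappa_0}\mu(\kappa)E_\kappa$, where $\kappa_0$ is a large integer and
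\[
\mu(\kappa)=\kappa e^{i\pi\vs(\kappa-\gamma)}\frac{\Gamma(\gamma+iZ)}{\Gamma(\gamma+1-iZ)}=\kappa^{2iZ}\big(1+O(1/\kappa)\big).
\]
The function $\mu$ is holomorphic in $\Re\kappa\ge\kappa_0-2$. By Stirling's formula, the last equality holds throughout this half-plane.

The eigenvalues of $K$ and the addition theorem give the kernel
\begin{equation}\label{kernel}
4\pi E_\kappa(\theta,\theta')=(\kappa-1+K_\theta)\mathrm P_{\kappa-1}(\theta\cdot\theta')+(\kappa+1-K_\theta)\mathrm P_\kappa(\theta\cdot\theta'),
\end{equation}
with $\mathrm P_\kappa$ the Legendre polynomials. For analyticity it is thus enough to treat the Abel sum of $\sum_{\kappa\ge\kappa_0}c(\kappa)\mathrm P_\kappa(\xi)$ on $-1\le\xi<1$, where $c$ is holomorphic and polynomially bounded in $\Re\kappa\geq\kappa_0-1$. Lindel\"of's residue formula
\[
G(z):=\sum_{\kappa\ge\kappa_0}c(\kappa)z^\kappa=\frac i2\int_{\Re\kappa=\kappa_0-1/2}\frac{c(\kappa)(-z)^\kappa}{\sin\pi\kappa}\,d\kappa
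\]
continues $G$ from the unit disc to $\CC\setminus[1,\infty)$. By Laplace's integral for $\mathrm P_\kappa$, the Abel sum converges locally uniformly to
\[
\frac1\pi\int_0^\pi G\big(\xi+i\sqrt{1-\xi^2}\cos\phi\big)\,d\phi .
\]
This is even in the square root, so it is analytic on $-1\le\xi<1$.

Suppose that $S^\vs_{L'}g$ vanishes on a nonempty open set. By analyticity, $g'=-\mathsf AS^\vs_{L'}g$ is supported at $\theta_0$. For large $\kappa$,
\[
\ang{E_\kappa g',g}=\mu(\kappa)\ang{E_\kappa g,g}.
\]
Both pairings are polynomials in $\kappa$, by \eqref{kernel} and because each $\mathrm P^{(n)}_\kappa(1)$ is one. The second polynomial is not zero, as $g$ is not smooth. So the bounded sequence $\mu(\kappa)$ is eventually a rational function of $\kappa$, and it converges. But $\kappa^{2iZ}$ converges only if $Z=0$.
\end{proof}

\section{Diffractive theorem}\label{sec:diff}

\subsection{Main statement}
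Put $u=rr_0\psi$, so that $u(0)=\delta(r-r_0)g_0$ with $g_0=\psi_0\delta_{\theta_0}\in H^{-2}$.

\begin{theorem}\label{thm:weak}
For $0\le p\le j$ there are smooth functions $a^\pm_{jp}(r,L')$ on $(0,\infty)\times\cL$, with values in some $H^{-k_j}$, that have the following properties. Let
\begin{multline*}
u_j=\frac1{2\pi}\sum_{p\le j}\int e^{i\lambda(r+r_0-t)}(4\lambda^2rr_0)^{-iZ}\lambda^{-j}(\log|\lambda|)^p\\
\times a_{jp}^{\sgn\lambda}(r,L_\lambda)\,(1-\chi(|\lambda|))\,d\lambda .
\end{multline*}
\begin{enumerate}
\item For every $n$ there is $k$ such that, on $\{t>|r-r_0|,\ r>0\}$, the difference $u-\sum_{j\le n}u_j$ is locally $H^n$ in $(t,r)$ with values in $H^{-k}$.
\item $a^\pm_{jp}(r,L')-a^\pm_{jp}(r,L)$ is smooth in $(r,\theta,L')$.
\item Formula \eqref{leading} holds. If $\Pi_-g_0=0$, then $a^\pm_{11}=0$ and $a^\pm_{10}=\cT_{\rm out}S^\pm_{L'}g_1$ for a distribution $g_1=\Pi_-g_1\ne0$ supported at $\theta_0$.
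\end{enumerate}
\end{theorem}

Let $I\subset(0,\infty)$ be a compact interval around $r_0$, and choose $\chi_0\in C_c^\infty(I)$ with $\chi_0(r_0)=1$. By continuity of the solution operator,
\begin{equation}\label{superpose}
u=\frac1{2\pi}\int u_\lambda\,d\lambda,\qquad u_\lambda(t)=U(t,0)\big(e^{-i\lambda(r-r_0)}\chi_0g_0\big).
\end{equation}
We shall approximate $u_\lambda$ to any order in $h=1/|\lambda|$. Throughout, $\vs=\sgn\lambda$ and $s=r/h$.

\subsection{Transport equations}
Let $P_\pm=D_t+\alpha_rD_r+(B+2Z\Pi_\mp)/r+W$. Then
\[
P\big(e^{i\lambda(\pm r-t)}r^{\mp iZ}b\big)=e^{i\lambda(\pm r-t)}r^{\mp iZ}(P_\pm-2\lambda\Pi_\mp)b .
\]
A series $b=\sum_{j\ge0}\lambda^{-j}b_j$ is annihilated by $P_\pm-2\lambda\Pi_\mp$ if and only if, with $b_{-1}=0$,
\begin{equation}\label{transport}
\begin{gathered}
\Pi_\mp b_j=\tfrac12\Pi_\mp P_\pm b_{j-1},\\
(D_t\pm D_r+\Pi_\pm W\Pi_\pm)\Pi_\pm b_j=-\Pi_\pm(B/r+W)\Pi_\mp b_j .
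\end{gathered}
\end{equation}

Let $\cP^j$ consist of the finite sums $r^{-j}\sum_p\phi_p(t,r)(\log r)^p$ with $\phi_p\in C^\infty(\RR\times[0,\infty);H^k)$ for some $k$. Such a function has an expansion at $r=0$ in powers of $r$ and $\log r$. The coefficient of $r^0(\log r)^0$ is its \emph{constant term}.

\begin{lemma}\label{lem:transport}
Let $j\ge0$ and $F=\Pi_\pm F\in\cP^{j+1}$. Every solution $b=\Pi_\pm b$ of
\[
(D_t\pm D_r+\Pi_\pm W\Pi_\pm)b=F
\]
that is smooth in $r>0$, with values in some $H^k$, lies in $\cP^j$. It has at most one more power of $\log r$ than $F$, and none if $F=0$. There is exactly one solution with a prescribed smooth constant term. Uniqueness also holds for formal solutions at $r=0$.
\end{lemma}

\begin{proof}
Factor out the smooth unitary matrix that solves the homogeneous equation and equals $1$ at $r=0$. In the coordinates $(t\mp r,r)$ the equation takes the form $\pa_rb=F$, with $F$ in the same class. Repeated integration by parts reduces the primitive of $r^{-n}\phi(\log r)^p$ to the case $n=0$, and only the step $n=1$ raises the power of the logarithm. Finally,
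\[
\int_0^r\phi(r')(\log r')^p\,dr'=r\int_0^1\phi(r\xi)(\log r+\log\xi)^p\,d\xi\in\cP^0 .
\]
Two solutions, actual or formal, differ by a constant of integration.
\end{proof}

We define an incoming solution $(b_j^-)$ of \eqref{transport} with the lower sign and, for $t\ge0$, a directly outgoing solution $(\tilde b_j)$ with the upper sign. They are fixed by the conditions
\begin{equation}\label{initial}
(r/r_0)^{iZ}b_j^-+(-1)^j(r/r_0)^{-iZ}\tilde b_j=\delta_{j0}\chi_0g_0\qquad\text{at }t=0 .
\end{equation}
At each stage $\Pi_+b_j^-$ and $\Pi_-\tilde b_j$ are already known, so \eqref{initial} supplies the initial values of $\Pi_-b_j^-$ and $\Pi_+\tilde b_j$. The function $\tilde b_j$ is supported in $r-t\in I$ and never reaches the origin. The function $b_j^-$ is supported in $r+t\in I$. By Lemma~\ref{lem:transport} it lies in $\cP^j$ and has degree at most $j$ in $\log r$. Write
\begin{equation}\label{outer}
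b_j^-\sim\sum_{n\ge-j}r^nb^-_{j,n}(t,\log r),\qquad r\to0 .
\end{equation}

\subsection{Matching at the nucleus}
Let $\sum r^nW_n(t,\theta)$ be the Taylor series of $W$ at $r=0$. In the variable $s$ we have $P-\lambda=h^{-1}(H_0-\vs)+D_t+W$. So $e^{-i\lambda t}\sum h^lv_l(t,s)$ is a formal solution if
\begin{equation}\label{inner}
(H_0-\vs)v_l=-D_tv_{l-1}-\sum_{n=0}^{l-1}s^nW_nv_{l-1-n},\qquad v_{-1}=0 .
\end{equation}
The substitution $r=hs$ turns a double series $\sum_j\lambda^{-j}\sum_{n\ge-j}r^nb_{j,n}^\pm$ into $\sum_{l\ge0}h^l\hat v_l^\pm$, where
\begin{equation}\label{match}
\hat v_l^\pm=\sum_{j\ge0}\vs^js^{l-j}\,b^\pm_{j,l-j}(t,\log s+\log h).
\end{equation}
We treat $\log h$ as an independent parameter, on which the $b^\pm_{j,n}$ may also depend. Then \eqref{match} is an invertible relabeling of coefficients. The series in $r$ solve \eqref{transport} formally if and only if the $e_\pm\hat v_l^\pm$ solve \eqref{inner} formally, since both conditions express the same equation.

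Define $\hat v_l^-$ by \eqref{outer} and \eqref{match}. Its constant term is $\vs^l\Pi_-b^-_{l,0}(t,\log h)$, a polynomial of degree at most $l$ in $\log h$. We solve \eqref{inner} inductively with this constant term, applying Proposition~\ref{prop:model} to each power of $\log h$. This gives $v_l$, a polynomial in $\log h$ with coefficients in $\cE^l$, supported in $t\in I$. By Lemma~\ref{lem:formal} and induction, the incoming series of $v_l$ is $\hat v_l^-$. For the same reason, its outgoing series $\hat v_l^+$ has total degree at most $l$ in $(\log s,\log h)$.

Now read \eqref{match} backwards to define $b^+_{j,n}$. By Lemma~\ref{lem:transport}, there is a solution $(b^+_j)$ of \eqref{transport} with the upper sign, with $b_j^+\in\cP^j$, for which $\Pi_+b_j^+$ has constant term $\Pi_+b^+_{j,0}(t,0)$. By formal uniqueness, $b_j^+\sim\sum_nr^nb_{j,n}^+$.

The constant term of $\Pi_+b_j^+$ comes from $\hat v_j^+$. Hence $b_j^+$ is a polynomial of degree at most $j$ in $\log h$. It is supported in $t-r\in I$ and smooth in $L'$. By the last part of Proposition~\ref{prop:model} and linearity, $b_j^+(L')-b_j^+(L)$ is smooth in $\theta$ as well.

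Set $L'=L_\lambda$ and
\[
w_{\rm near}=\sum_{l\le N}h^lv_l(t,r/h),\qquad w_{\rm far}=\sum_\pm e_\pm(r/h)\sum_{j\le N}\lambda^{-j}b_j^\pm .
\]
With $\chi_h=\chi(r/h^{1/2})$, our approximate solution is
\begin{multline*}
u_\lambda^N=e^{i\lambda(t-r+r_0)}(r/r_0)^{-iZ}\sum_{j\le N}(-\lambda)^{-j}\tilde b_j\\
+e^{-i\lambda(t-r_0)}(2|\lambda|r_0)^{-iZ}\big(\chi_hw_{\rm near}+(1-\chi_h)w_{\rm far}\big).
\end{multline*}
Its boundary value lies in $h^{-M}L_\lambda=L$. For large $|\lambda|$, \eqref{initial} and the support properties give $u_\lambda^N(0)=u_\lambda(0)$.

\begin{lemma}\label{lem:error}
For every $N$ there is $k$ such that, for all $n$ and locally uniformly in $t\ge0$,
\[
\norm{\pa_t^nPu_\lambda^N}_{\cX^{-k}}\le Ch^{N/2-1-n}.
\]
\end{lemma}

\begin{proof}
A time derivative costs $h^{-1}$ on the exponentials and nothing on the amplitudes, so we take $n=0$. We bound each error by $h^{(N-1)/2}$ times a power of $|\log h|$, and omit these powers. The directly outgoing wave contributes $O(h^N)$.

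By \eqref{inner},
\[
(P-\lambda)w_{\rm near}=h^ND_tv_N+\sum_{l\le N}h^l\Big(W-\sum_{n<N-l}r^nW_n\Big)v_l .
\]
The matrix in parentheses is $O(r^{N-l})$ with all its derivatives in $(t,\theta)$, and $\ang s^{-l-1}v_l\in\cX^{-k}$. On $s\le2h^{-1/2}$ the error is therefore $O(h^Nh^{-(N+1)/2})$.

By \eqref{transport}, $(P-\lambda)w_{\rm far}=\lambda^{-N}\sum_\pm e_\pm P_\pm b_N^\pm$. This is $O(h^Nr^{-N-1})$, which gives the same bound on $r\ge h^{1/2}$.

Finally, consider $h^{1/2}\le r\le2h^{1/2}$. There both $w_{\rm near}$ and $w_{\rm far}$ differ from
\[
\sum_\pm e_\pm\sum_{j,l\le N}\vs^jr^ls^{-j}\,b^\pm_{j,l-j}(t,\log r)
\]
by $O(h^{N/2})$ in $\cX^{-k}$. For $w_{\rm near}$ this follows from the definition of $\cE^l$, used with $N-l$ in place of $N$. For $w_{\rm far}$ it follows from the expansions of $b_j^\pm$ at $r=0$. The commutator $[P,\chi_h]$ costs a further factor $h^{-1/2}$.
\end{proof}

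\subsection{Proof of Theorem~\ref{thm:weak}}
Duhamel's formula in $\cX^{-k}$ gives $u_\lambda-u_\lambda^N=O(h^{N/2-1})$. Now differentiate the equation for this difference in $t$. The initial value of its $n$th derivative is computed from the equation. It is smooth in $r$, supported in $I$, and $O(h^{N-n})$, with values in some $H^{-k}$. In particular it lies in the domain of $H_L$, which justifies the next differentiation. Since $[\pa_t,P]=\pa_tW$ is bounded, the $n$th time derivative is $O(h^{N/2-1-n})$ in some $\cX^{-k}$.

On compact subsets of $r>0$, the equation converts $r$-derivatives into derivatives in $t$ and $\theta$. So the same bound holds there for all derivatives of order $n$ in $(t,r)$, after $k$ is increased. The same argument bounds these derivatives of $u_\lambda$ for bounded $\lambda$.

Take $N$ large in terms of $n$. In \eqref{superpose} we may then discard bounded $\lambda$ and replace $u_\lambda$ by $u_\lambda^N$. On a compact subset of $r>0$, $\chi_h$ vanishes for large $|\lambda|$. In $t>|r-r_0|$, the phases of the incoming and directly outgoing waves do not vanish, so these waves integrate to smooth functions of $(t,r)$. What remains is
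\[
\frac1{2\pi}\int e^{i\lambda(r+r_0-t)}(4\lambda^2rr_0)^{-iZ}\sum_{j\le N}\lambda^{-j}b_j^+\,(1-\chi(|\lambda|))\,d\lambda .
\]
Expand $b_j^+$ in $t$ about $t=r+r_0$ and integrate by parts in $\lambda$. Each factor $t-r-r_0$ becomes a $\lambda$-derivative. This lowers the power of $\lambda$ by one, does not raise the power of $\log|\lambda|$, and acts on functions of $L_\lambda$ through a smooth vector field. Collecting terms defines the $a_{jp}^\pm$ and proves (1) and (2).

The functions $b_0^\pm$ and $v_0$ solve homogeneous equations. Thus $b_0^-(r_0,0)=\cT_{\rm in}\Pi_-g_0$ and $b_0^+(t,0)=S^\vs_{L'}b_0^-(t,0)$. Since $a^\vs_{00}=b_0^+(r+r_0,r)$, we obtain \eqref{leading}.

If $\Pi_-g_0=0$, then $b_0^\pm$ and $v_0$ vanish, and $b_1^\pm$ and $v_1$ solve homogeneous equations. The same reasoning gives (3) with $g_1=b_1^-(r_0,0)$. By \eqref{transport} and \eqref{initial}, $g_1$ is a smooth unitary matrix times
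\[
b_1^-(0,r_0)=\tfrac12\big(Bg_0/r_0+\Pi_-Wg_0\big).
\]
This distribution is supported at $\theta_0$. It is nonzero because $Wg_0\in H^{-2}$, whereas $g_0\notin H^{-1}$ and so $Bg_0\notin H^{-2}$. \qed

\section{Geometric improvement}\label{sec:geom}

Let $\Omega=\{t>|x-y|,\ x\ne0\}$. The second step of the proof is the following.

\begin{theorem}\label{thm:angular}
If $\varphi\in C_c^\infty(\Omega)$, then $\varphi\psi\in\cH^{-2,k}$ for every $k$.
\end{theorem}

\subsection{A Morawetz estimate}
For $0<\rho\le1$ let $\omega=(1+\rho/r^2)^{1/2}$.

\begin{lemma}\label{lem:morawetz}
There are constants $C_0,C$, independent of $\rho$, with the following property. Let $w\in\mathcal S(\RR^4)$ be supported in $r\ge\rho$, and let its Fourier transform in $t$ be supported in $|\tau|\ge C_0/\rho$. Then
\[
\norm{\omega w}\le C\norm{\omega^{-1}(P-i)w}.
\]
\end{lemma}

\begin{proof}
First fix $\tau$ with $|\tau|\rho\ge C_0$. For a function $w$ of $x$ alone, and $F=(H_0-\tau)w$, we claim that
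\begin{equation}\label{stationary}
\norm{\omega w}\le C\big(\norm w+\norm{\omega^{-1}F}\big).
\end{equation}
Let $\phi=1-\rho/(4r)$ and $q=\phi/r^2-\phi'/r=r^{-2}(1-\rho/(2r))$. Multiply \eqref{id2} by $\phi/\tau$ and integrate:
\[
\int\Big(\frac{\rho|w|^2}{4r^2}+\frac q\tau\ang{Bw,w}\Big)dr
=-\int\Big(\frac{Zq}\tau|w|^2+\frac{2\phi}\tau\Re\ang{i\alpha_rF,Aw}\Big)dr .
\]
Let $q_1=q/(\tau(\tau-Z/r))$. On $r\ge\rho$, and for large $C_0$, it is comparable to $(\tau r)^{-2}$ and satisfies $|q_1'|\le Cq_1/r$. Multiply \eqref{id3} by $q_1$, integrate, and use $|Kw|=|Bw|$:
\begin{align*}
\int\frac q\tau\ang{Bw,w}\,dr&=\int\Big(\frac{q_1}r|Bw|^2+\frac{q_1'}2\ang{Kw,w}-q_1\Re\ang{F,Bw}\Big)dr\\
&\ge-C\int\Big(\frac{q_1}r|w|^2+q_1r|F|^2\Big)dr .
\end{align*}
We have $q_1r\le C\omega^{-2}$ and $|Zq/\tau|+q_1/r\le CC_0^{-1}\rho/r^2$. For large $C_0$ we conclude that
\[
\rho\norm{w/r}^2\le C\norm{\omega^{-1}F}^2+C|\tau|^{-1}\norm{\omega Aw}\,\norm{\omega^{-1}F}.
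\]
Apply \eqref{hardy} to $\omega w$. On the support of $w$ we have $|\omega'|\le\omega/r$, $1/r\le|\tau|$ and $\omega^2\le2|\tau|$. Hence
\[
\norm{\omega Aw}\le C|\tau|\norm{\omega w}+2\norm{\omega F}\le C|\tau|\big(\norm{\omega w}+\norm{\omega^{-1}F}\big).
\]
Since $\norm{\omega w}^2=\norm w^2+\rho\norm{w/r}^2$, this proves \eqref{stationary}.

Now let $w$ be as in the lemma. By Plancherel's theorem and the boundedness of $W$, \eqref{stationary} holds on $\RR^4$ with $F=(P-i)w$. Finally,
\[
\norm w^2=|\Im\ang{(P-i)w,w}|\le\norm{\omega^{-1}(P-i)w}\,\norm{\omega w}.\qedhere
\]
\end{proof}

\subsection{Propagation of angular regularity}

\begin{proof}[Proof of Theorem~\ref{thm:angular}]
We may take $\varphi$ real. In \eqref{source} choose $t_1<r_0/4$ so small that $t>3t_1$ on $\supp\varphi$. Fix $0<\delta<1/3$. Let $\lambda$ run over large powers of $2$, and put
\[
\nu=\lambda^{3\delta},\qquad\rho=\lambda^{2\delta-1},\qquad Y=t\pa_t+(x-y)\cdot\pa_x .
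\]
Call a family in $\mathcal S(\RR^4)$ \emph{moderate} if each Schwartz seminorm grows at most polynomially in $\lambda$, and \emph{negligible} if each is $O(\lambda^{-\infty})$. By interpolation, a moderate family that is $O(\lambda^{-\infty})$ in $L^2$ is negligible.

\emph{Step 1: splitting the source.}
Let $f_\lambda=(\chi(|D_t|/\lambda)-\chi(2|D_t|/\lambda))f$. The rest of $f$, of bounded time frequency, lies in every $\cH^{n,k}$ and is handled by Lemma~\ref{lem:R}. By \S\ref{sec:interior}, $f$ is compactly supported and conormal to $t=|x-y|$, with an amplitude of order $1$. The field $Y$ is tangent to this cone. Therefore
\begin{equation}\label{conormal}
\norm{\pa^n_{t,x}Y^jf_\lambda}\le C\lambda^{3/2+n},
\end{equation}
where $\pa^n_{t,x}$ is any derivative of order $n$.

Let $z\in\RR^2$ be stereographic coordinates on $S^2$ centered at $\theta_0$. Take $\phi_0\in C_c^\infty(\RR^2_z)$ equal to $1$ on $\supp f$, and set
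\[
f^{\rm lo}_\lambda=\phi_0\,\chi(|D_z|/\nu)f_\lambda,\qquad f^{\rm hi}_\lambda=f_\lambda-f_\lambda^{\rm lo}=\phi_0\big(1-\chi(|D_z|/\nu)\big)f_\lambda .
\]
Both families are moderate and supported in $r\geq r_0/2$, and they are negligible on $t\ge3t_1$. For $n\in\ZZ$ and $k\ge0$,
\begin{equation}\label{lohi}
\norm{f_\lambda^{\rm lo}}_{n,k}\le C\lambda^{3/2+n}\nu^k,\qquad\norm{f_\lambda^{\rm hi}}_{n,-k}\le C\lambda^{3/2+n}\nu^{-k}.
\end{equation}
The operator $\chi(|D_z|/\nu)$ is an integral of translations by $z'/\nu$ against a Schwartz function of $z'$. On the relevant compact set, conjugation by such a translation changes $Y$ by $|z'|/\nu$ times a vector field with uniformly smooth coefficients. So \eqref{conormal} gives
\begin{equation}\label{Yf}
\norm{Y^jf_\lambda^{\rm hi}}\le C\lambda^{3/2}(\lambda/\nu)^j\le C\lambda^{3/2}\rho^{-j}.
\end{equation}

By Lemma~\ref{lem:R} and \eqref{lohi}, $\sum_\lambda\cR f_\lambda^{\rm lo}$ converges in $\cH^{-2,k}$ if $3\delta k<1/2$. As $\delta$ is arbitrary, it suffices to prove that $\varphi v$ is negligible, where $v=\cR f_\lambda^{\rm hi}$. We know that
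\begin{equation}\label{vbound}
\norm v_{n,-k}\le C\lambda^{3/2+n}\nu^{-k},\qquad n\in\ZZ,\ k\geq0 .
\end{equation}

\emph{Step 2: $v$ avoids the nucleus.}
Let $\zeta_j=\chi(2^{-j}r/\rho)$. For fixed $j$ and large $\lambda$,
\[
H_L\zeta_jv=\zeta_j(i-D_t-W)v+\alpha_r(D_r\zeta_j)v .
\]
So \eqref{elliptic} gives
\[
\norm{\zeta_jv}_{n,k+1}\le C\big(\rho\norm{\zeta_{j+1}v}_{n+1,k}+\norm{\zeta_{j+1}v}_{n,k}\big).
\]
Iterating and using \eqref{vbound}, we find $\norm{\zeta_1v}_{0,k}\le C\lambda^{3/2}(\lambda\rho)^k$. Hence, for every $k$,
\[
\norm{\zeta_1v}^2\le\norm{\zeta_1v}_{0,k}\norm v_{0,-k}\le C\lambda^3(\lambda\rho/\nu)^k=C\lambda^{3-\delta k}.
\]
Taking $n$ negative in \eqref{vbound} also gives $\norm{\chi(|D_t|/\lambda^{1-\delta})v}=O(\lambda^{-\infty})$.

The family $(1-\zeta_0)v$ is moderate. Indeed, Lemma~\ref{lem:R} controls its time derivatives and its decay, and the ellipticity of $\alpha\cdot D_x$ on $r\ge\rho/2$ controls its spatial derivatives. Put
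\[
w=\big(1-\chi(|D_t|/\lambda^{1-\delta})\big)(1-\zeta_0)v .
\]
By the estimates just proved, $w-(1-\zeta_0)v$ and $(P-i)w-f_\lambda^{\rm hi}$ are negligible.

\emph{Step 3: commuting with $Y$.}
Each $Y^nw$ is supported in $r\ge\rho$ and has time frequencies $|\tau|\ge\lambda^\delta/\rho$. So Lemma~\ref{lem:morawetz} applies to it. Write $P-i=P_0+\mathcal V$, with $P_0=D_t+\alpha\cdot D_x$. Since $P_0Y=(Y+1)P_0$,
\[
(P-i)Y^nw=(Y+1)^n(P-i)w-\sum_{j=1}^n\binom nj\big((Y+1)^j\mathcal V\big)Y^{n-j}w .
\]
For $j\ge1$ and $r\ge\rho$,
\[
|(Y+1)^j\mathcal V|\le C(1+r^{-1-j})\le C\rho^{-j}\omega^2 .
\]
Lemma~\ref{lem:morawetz} and \eqref{Yf} now give
\[
\norm{\omega Y^nw}\le C\lambda^{3/2}\rho^{-n}+C\sum_{j=1}^n\rho^{-j}\norm{\omega Y^{n-j}w}.
\]
By induction, $\norm{\omega Y^nw}\le C_n\lambda^{3/2}\rho^{-n}$ for all $n\geq0$.

\emph{Step 4: inside the cone.}
On $\Omega$ the field $Y$ is timelike, so it is elliptic on the characteristic set of $P$. Also, $(P-i)w$ is negligible near $\supp\varphi$. Microlocal elliptic regularity gives $\norm{\varphi^2w}_{H^n(\RR^4)}\le C\lambda^{3/2}\rho^{-n}$. The time frequencies of $w$ are at least $\lambda^{1-\delta}$ in size, so
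\[
\norm{\varphi w}^2=\ang{D_t^n(\varphi^2w),D_t^{-n}w}\le C\lambda^3(\rho\lambda^{1-\delta})^{-n}=C\lambda^{3-\delta n}
\]
for every $n$. Thus $\varphi w$ is negligible, and so is $\varphi v$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:phg}}

\begin{lemma}\label{lem:smooth}
The coefficients $a_{jp}^\pm$ of Theorem~\ref{thm:weak} are smooth in $(r,\theta,L')$ for $\theta\ne-\theta_0$.
\end{lemma}

\begin{proof}
Fix the sign of $\lambda$, and assume the claim for all indices below $j$. Let $\varphi_2(x)$ be a test function supported in $\{x\neq0,\ \theta\ne-\theta_0\}$. Choose $\varphi_1$ equal to $1$ near $0$ such that $\varphi=\varphi_1(t-r-r_0)\varphi_2(x)$ lies in $C_c^\infty(\Omega)$. Put
\[
\Phi(\lambda)=e^{-i\lambda(r+r_0)}(4\lambda^2rr_0)^{iZ}\int e^{i\lambda t}\varphi u\,dt .
\]
By Theorem~\ref{thm:angular}, $\Phi(\lambda)=O(\lambda^2)$ in every $\cX^{k'}$. By Theorem~\ref{thm:weak} with $n=j+1$, there is $k$ such that
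\[
\Phi(\lambda)=\varphi_2\sum_{p\le j'\le j}\lambda^{-j'}(\log|\lambda|)^pa^\pm_{j'p}(\cdot,L_\lambda)+O(|\lambda|^{-j-1/2})\quad\text{in }\cX^{-k}.
\]
The terms with $j'<j$ are smooth, and so is the effect of replacing $L_\lambda$ by $L$. Hence the polynomial $\mathsf p(\xi)=\varphi_2\sum_{p\le j}\xi^pa^\pm_{jp}(\cdot,L)$ satisfies, for every $k'$,
\[
\norm{E_\kappa\mathsf p(\log|\lambda|)}\le C_{k'}\kappa^{-k'}|\lambda|^{j+2}+C\kappa^k|\lambda|^{-1/2}.
\]
Given $n$, let $T=2(k+n)\log\kappa$ and take $k'$ large. Then $E_\kappa\mathsf p=O(\kappa^{-n})$ on $[T,2T]$. For $T\ge1$, the coefficients of a polynomial of degree $j$ are bounded by $C_j$ times its supremum on $[T,2T]$.

Thus $\varphi_2a_{jp}^\pm(\cdot,L)$ lies in every $\cX^{n}$. It is also smooth in $r$ with values in a fixed $H^{-k}$, so it is smooth by interpolation. Part (2) of Theorem~\ref{thm:weak} extends this to all $L'$.
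\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By H\"older's inequality on the Fourier side,
\begin{equation}\label{interp}
H^n(\RR^2_{t,r};H^{-k})\cap\bigcap_{k'}H^{-2}(\RR^2_{t,r};H^{k'})\subset\bigcap_{k'}H^{n-1}(\RR_{t,r}^2;H^{k'}).
\end{equation}
Near a point of $\Omega$ with $t\ne r+r_0$, the $u_j$ are smooth in $(t,r)$. Theorems~\ref{thm:weak} and~\ref{thm:angular} then place $u$ locally in the left side of \eqref{interp} for every $n$. So $\psi$ is smooth there.

A point with $t=r+r_0$ lies in $\Omega$ exactly when $\theta\ne-\theta_0$. Near such a point, Lemma~\ref{lem:smooth} lets us apply \eqref{interp} to $u-\sum_{j\le n}u_j$. Taking for $a$ an asymptotic sum of \eqref{expansion} proves (2).

Now take a point of $\WF\psi$ and follow its bicharacteristic backwards. If it reaches $t=0$ without meeting $x=0$, it lies in $\geom$ by \S\ref{sec:interior}. Otherwise it is conormal to $r=t-t_*$ for some $t_*\ge0$. The case $t_*<r_0$ is impossible, because $\psi$ then vanishes near $(t_*,0)$. The case $t_*>r_0$ is impossible, because the ray then lies in $\Omega\cap\{t\ne r+r_0\}$. So the point lies in $\diff$. This proves the inclusion in (1).

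Let $Z\ne0$. By part (3) of Theorem~\ref{thm:weak}, $a$ equals $\lambda^{-d}a^\pm_{d0}(x,L_\lambda)$ modulo symbols of order $-d-1/2$. By Proposition~\ref{prop:nonzero}, $a^\pm_{d0}(\cdot,L')$ has positive $L^2$ norm on every small ball. Since $\cL$ is compact, the lower bound is uniform in $L'$. So the $L^2$ norm of $a(\cdot,\lambda)$ on the ball is comparable to $|\lambda|^{-d}$ as $\lambda\to\pm\infty$. Plancherel's theorem gives the assertion about $\diff\setminus\geom$ in (3).

In particular, $\diff\setminus\geom\subset\WF\psi$. Together with the statements about $\geom$ proved in \S\ref{sec:interior}, this completes (1) and (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phg}]
In the first two cases $ML\subset L$, so $L_\lambda=L$. If $\sqrt3/2<|Z|<1$, then $M$ has eigenvalues $\pm\gamma=\pm\sqrt{1-Z^2}$ on $\hh_0$, with spectral projections $\pi_\pm$. Thus $L_\lambda=(\pi_-+z\pi_+)L$ with $z=|\lambda|^{-2\gamma}$. This is a rational curve in the Grassmannian, so it extends smoothly to $z=0$. Taylor expansion of the $a_{jp}^\pm$ in $z$ gives the second assertion.

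Let $W=m\beta$, which we may cut off outside the region of interest. The operator $B/r+m\beta$ anticommutes with $\alpha_r$ and has square $K^2/r^2+m^2$. In the coordinates $(t\mp r,r)$, the function $b_0^\pm$ is independent of $r$. By \eqref{transport},
\[
\Pi_\pm b_1^\pm=\mp\tfrac i2(m^2r-K^2/r)b_0^\pm+\text{a function of }t\mp r .
\]
So there are no logarithms for $j\le1$. Inserting this in \eqref{transport} for $j=2$, we find that the coefficient of $1/r$ in $\pa_r\Pi_\pm b_2^\pm$ is $\mp\frac i2Zm^2b_0^\pm$. Hence the terms of $b_2^\pm$ containing $\log r$ are $\mp\frac i2Zm^2b_0^\pm\log r$.

By \eqref{match}, the coefficient of $\log h$ in $v_2$ is $\frac i2Zm^2v_0$. The logarithmic part of the $s^0$ coefficient of $\Pi_+\hat v_2^+$ is therefore
\[
\tfrac i2Zm^2(\log h-\log s)\,b_0^+(t,0)=\tfrac i2Zm^2(2\log h-\log r)\,b_0^+(t,0).
\]
So the coefficient of $\log h=-\log|\lambda|$ in $b_2^+$ is $iZm^2b_0^+$. This gives $a_{21}^\pm=-iZm^2a_{00}^\pm$.
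\end{proof}

\begin{remark}
For $|Z|>1$ the operator $S^\pm_{L_\lambda}$ has no limit as $|\lambda|\to\infty$, whichever extension is chosen. Indeed, $S^\pm_{L'}$ determines $L'$, so a limit would give a subspace $L'\in\cL$ invariant under $M$. Now $\hh_1$ is the sum of the eigenspaces of $M$ for $\pm i\sqrt{Z^2-1}$. On each of them $\ang{\alpha_r\cdot,\cdot}$ is a nonzero multiple of the definite form $\ang{(B+Z)\cdot,\cdot}$. An invariant isotropic subspace therefore lies in $\hh_0\ominus\hh_1$, and its dimension is too small for it to belong to $\cL$.
\end{remark}

\end{document}
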